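# Crossing equations, a minimum principle and the free fermion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the generalized free fermion has the pointwise smallest four-point function among unitary solutions of the one-dimensional crossing equation, for every external dimension. The main step is the positivity of all fermionic Polyakov blocks. For external dimension at least 1/2, the bound and the optimal gap extend to solutions with different spectra in the two channels.

## 1. Introduction

Very few optimal bounds of the conformal bootstrap are known exactly, and the basic ones concern four points on a line. Numerical work in [6] suggested that the generalized free fermion has the largest spectral gap. Extremal functionals for this problem were constructed by Mazáč [13] for special external dimensions and by Mazáč and Paulos [15] in general.

Paulos [18] then found a stronger statement: the same solution minimizes the four-point function at every point. His derivation reduces it to the positivity of the fermionic Polyakov blocks. The kernels that compute these blocks are not known explicitly in general [4], and the required signs were found in [18] in the cases where the kernels could be constructed, analytically or numerically. We know of no proof for general external dimension. A recent theorem of Herček and Levine [8] gives the existence of optimizers in related problems.

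Here we prove this positivity for all external and exchanged dimensions. It comes from an inequality of Ptolemy type in the hyperbolic plane. We also prove the bound for a larger class of solutions, in which the two channels have unrelated spectra. This extension appears to be new.

The two main results are stated below. Section 2 treats external dimension at least 1/2 by an elementary minimum principle. Section 3 constructs the Polyakov blocks and covers every external dimension. Section 4 contains examples, including a short proof of the known universal optimality of $E_8$. Standard facts about conformal blocks are collected in the Appendix.

### 1.1. The crossing equation

Fix $\phi>0$. For $\Delta>0$ let
$$k_\Delta(z)=z^\Delta\,{}_2F_1(\Delta,\Delta;2\Delta;z),\qquad g_\Delta(z)=z^{-2\phi}k_\Delta(z),$$
and put $k_0=1$, $g_0(z)=z^{-2\phi}$. A *solution* is a pair of positive Borel measures $\mu,\nu$ on $(0,\infty)$ such that
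$$G(z):=g_0(z)+\int g_\Delta(z)\,\mu(d\Delta)=g_0(1-z)+\int g_\Delta(1-z)\,\nu(d\Delta)<\infty \tag{1.1}$$
for $0<z<1$.

The usual crossing equation is the case $\mu=\nu$. The general case describes a field alternating with its conjugate, when no symmetry relates the two operator products. The generalized free fermion is
$$G_F(z)=z^{-2\phi}+(1-z)^{-2\phi}-1 .$$
It is a solution with $\mu=\nu=\mu_F$, a measure carried by $\mathcal N=\{2\phi+1+2n:n\ge0\}$ (see Section 4.1).

**Theorem 1.1.** *Let $(\mu,\nu)$ be a solution. Assume that $\phi\ge1/2$ or that $\mu=\nu$. Then either $\mu=\nu=\mu_F$, or*
$$G(z)>G_F(z)\quad\text{for all }0<z<1$$
*and each of $\mu,\nu$ gives positive mass to $(0,2\phi+1)$.*

**Remark 1.1.** For $x_1<x_2<x_3<x_4$ write $x_{ij}=x_j-x_i$ and
$$z=\frac{x_{12}x_{34}}{x_{13}x_{24}},\qquad 1-z=\frac{x_{14}x_{23}}{x_{13}x_{24}}. \tag{1.2}$$
The four-point function is $\langle1234\rangle=(x_{13}x_{24})^{-2\phi}G(z)$. With $\langle ij\rangle=x_{ij}^{-2\phi}$, the theorem is the Pfaffian inequality
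$$\langle1234\rangle\ge\langle12\rangle\langle34\rangle-\langle13\rangle\langle24\rangle+\langle14\rangle\langle23\rangle .$$

**Remark 1.2.** For $\mu=\nu$, the inequality is the one stated in [18], and the gap bound is that of [13, 15]. Applying those statements to $(\mu+\nu)/2$ bounds only $G(z)+G(1-z)$ and the smaller of the two gaps. For $\phi\ge1/2$, Theorem 1.1 bounds $G$ itself and both gaps.

### 1.2. Positivity of Polyakov blocks

Let $\Omega=\mathbb C\setminus((-\infty,0]\cup[1,\infty))$. Let $\mathcal C$ be the class of holomorphic functions on $\Omega$ that are real on $(0,1)$ and extend continuously from the upper half-plane to $\mathbb R\setminus\{0,1\}$. Values on the cuts are taken from above. Write
$$F^*(z)=F(1-z),\qquad \iota z=\frac z{z-1},$$
and define
$$\mathcal DF(y)=\operatorname{Re}F(\iota y)+(1-y)^{2\phi}F(y),\qquad 0<y<1 .$$
Up to a factor, this is the fermionic form [14] of the double discontinuity of [1]. Note that
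$$\mathcal D(F^*)(1-y)=\operatorname{Re}F(1/y)+y^{2\phi}F(y). \tag{1.3}$$

Pfaff's transformation gives $k_\Delta(\iota y)=e^{i\pi\Delta}k_\Delta(y)$. Hence
$$\mathcal Dg_\Delta(y)=\bigl(1+\cos\pi(\Delta-2\phi)\bigr)(1-y)^{2\phi}g_\Delta(y)\ge0 . \tag{1.4}$$
Also, for $-2\phi\le s\le0$,
$$\mathcal D\bigl[(1-z)^s-1\bigr](y)=-\bigl(1-(1-y)^{-s}\bigr)\bigl(1-(1-y)^{2\phi+s}\bigr)\le0 . \tag{1.5}$$
In particular, $\mathcal D(G_F-g_0)=0$.

A *fermionic Polyakov block* of dimension $\Delta$ is a function $P_\Delta\in\mathcal C$ such that $P_\Delta=P_\Delta^*$ and
$$\mathcal D(P_\Delta-g_\Delta)=0,\qquad \lim_{z\to0}(P_\Delta-g_\Delta)(z)=0,\qquad P_\Delta(z)=O(|z|^{1/4})\ \text{ as } z\to\infty. \tag{1.6}$$
For example, $P_0=G_F$. Expansions in such blocks go back to Polyakov [19]. Their one-dimensional form (1.7) is due to Mazáč and Paulos [14, 16, 18], and we include a proof of it for general measures.

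**Theorem 1.2.** *Let $\phi>0$. For each $\Delta>0$ the block $P_\Delta$ exists and is unique. It vanishes for $\Delta\in\mathcal N$. For $\Delta\notin\mathcal N$,*
$$P_\Delta(z)>0\ \text{ on }(0,1),\qquad \lim_{z\downarrow0}P_\Delta(z)/z=\infty .$$
*Every solution with $\mu=\nu$ satisfies*
$$G(z)=G_F(z)+\int P_\Delta(z)\,\mu(d\Delta),\qquad 0<z<1. \tag{1.7}$$

## 2. The case $\phi\ge1/2$

### 2.1. A minimum principle

The next result is akin to the maximum principle for odd functions under nonlocal operators [11]. Here there are two reflections, and both are Möbius maps.

**Proposition 2.1.** *Let $H\in\mathcal C$ be bounded near $\infty$. Suppose that $H=O(|z(1-z)|^{-a})$ near $0$ and $1$ for some $a<1$, and that $\liminf H(y)\ge0$ at both ends of $(0,1)$. Suppose also that, for $0<y<1$,*
$$\operatorname{Re}H(\iota y)\ge-w_0(y)H(y),\qquad \operatorname{Re}H(1/y)\ge-w_1(y)H(y),$$
*where $w_0,w_1\ge0$ are continuous and $w_0+w_1\le1$. Then $H>0$ on $(0,1)$, or $H\equiv0$.*

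*Proof.* If $H$ is not positive on $(0,1)$, it attains a minimum $m\le0$ at some $x\in(0,1)$. Since $H'(x)=0$, the function $(H(z)-m)/(z-x)^2$ is holomorphic at $x$. It is $O(|z|^{-2})$ at infinity, and its singularities at $0$ and $1$ have order less than one. By Cauchy's theorem its integral over $\mathbb R$ vanishes.

Take real parts, and parametrize $(-\infty,0)$ by $\iota y$ and $(1,\infty)$ by $1/y$:
$$0=\int_0^1\left[\frac{H(y)-m}{(x-y)^2}+\frac{\operatorname{Re}H(\iota y)-m}{(x+y-xy)^2}+\frac{\operatorname{Re}H(1/y)-m}{(1-xy)^2}\right]dy .$$
By the hypotheses,
$$0\ge\int_0^1\bigl(H(y)-m\bigr)K(y)\,dy-m\int_0^1\left[\frac{1+w_0(y)}{(x+y-xy)^2}+\frac{1+w_1(y)}{(1-xy)^2}\right]dy, \tag{2.1}$$
where
$$K(y)=\frac1{(x-y)^2}-\frac{w_0(y)}{(x+y-xy)^2}-\frac{w_1(y)}{(1-xy)^2}.$$
Both $x+y-xy$ and $1-xy$ exceed $|x-y|$. As $w_0+w_1\le1$, we get $K>0$. Both terms in (2.1) are therefore nonnegative, so $m=0$ and $H\equiv0$. ∎

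### 2.2. Removing the strong singularities

By Lemma A.1, $G$ belongs to $\mathcal C$ and is bounded near $\infty$. However, blocks of small dimension make $G-G_F$ too singular for Proposition 2.1. We subtract nonnegative functions that remove the excess.

Write
$$\Phi(z)={}_2F_1(\Delta,\Delta;2\Delta;z)=\sum_{j\ge0}c_jz^j,\qquad s_j=\Delta-2\phi+j.$$
Let $n=n(\Delta)$ be the number of indices $j\ge0$ with $s_j\le-1/2$, and put
$$\psi_\Delta(z)=\sum_{j<n}c_j\,(z^{s_j}-1).$$
Then $\psi_\Delta\ge0$ on $(0,1)$, and $\sum_{j<n}c_j\le g_\Delta(1/2)$.

**Lemma 2.2.** *For every $\Delta>0$:*

1. $\mathcal D(g_\Delta-\psi_\Delta)\ge0$ *and* $\mathcal D(\psi_\Delta^*)\le0$.
2. *On $(0,1)$ we have $g_\Delta-\psi_\Delta\ge0$, and $g_\Delta-\psi_\Delta\ge1$ if $n\ge1$.*
3. $|g_\Delta(z)-\psi_\Delta(z)|\le2\,|2z|^{-1/2}g_\Delta(1/2)$ *for* $0<|z|\le1/2$.

*Proof.* For $|z|<1$,
$$g_\Delta(z)-\psi_\Delta(z)=\sum_{j<n}c_j+\sum_{j\ge n}c_jz^{s_j}.$$
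All $c_j$ are positive, $c_0=1$, and $s_j>-1/2$ for $j\ge n$. This gives parts 2 and 3.

The second inequality in part 1 follows from (1.5). If $n=0$, the first is (1.4). If $n\ge1$, Taylor's formula gives
$$g_\Delta(z)-\psi_\Delta(z)=\sum_{j<n}c_j+\frac{z^{s_n}}{(n-1)!}\int_0^1(1-t)^{n-1}\Phi^{(n)}(tz)\,dt .$$
By Euler's integral, $\Phi(z)$ is an average of $(1-tz)^{-\Delta}$ over $t\in(0,1)$, so $\Phi^{(n)}>0$ on $(-\infty,1)$. Moreover $-1/2<s_n\le1/2$, so $\operatorname{Re}z^{s_n}\ge0$ for $z<0$. Both terms in the definition of $\mathcal D(g_\Delta-\psi_\Delta)$ are thus nonnegative. ∎

*Proof of Theorem 1.1 for $\phi\ge1/2$.* Put $\psi_\mu=\int\psi_\Delta\,\mu(d\Delta)$, define $\psi_\nu$ in the same way, and let
$$H=G-G_F-\psi_\mu-\psi_\nu^* .$$
Then $H\in\mathcal C$ is bounded near $\infty$. The first expansion in (1.1) gives
$$H=\int(g_\Delta-\psi_\Delta)\,\mu(d\Delta)-\bigl((1-z)^{-2\phi}-1\bigr)-\psi_\nu^* . \tag{2.2}$$
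The last two terms are holomorphic at $0$ and vanish there. By Lemma 2.2 and (1.5),
$$\mathcal DH\ge0,\qquad H=O(|z|^{-1/2})\ \text{ near }0,\qquad \liminf_{y\downarrow0}H(y)\ge0.$$
The second expansion gives the same properties for $H^*$.

In view of (1.3), Proposition 2.1 applies with $w_0=(1-y)^{2\phi}$ and $w_1=y^{2\phi}$. Their sum is at most $1$ because $2\phi\ge1$. If $H>0$, then $G>G_F$.

If $H\equiv0$, let $z\downarrow0$ in (2.2). Part 2 of Lemma 2.2 shows that $\mu\{\Delta:n(\Delta)\ge1\}=0$, so $\psi_\mu=0$. Likewise $\psi_\nu=0$, and $G=G_F$. Applying $\mathcal D$ to (1.1) and using (1.4), we see that $\mu$ is carried by $\mathcal N$. Comparison of power series then gives $\mu=\mu_F$, and similarly $\nu=\mu_F$.

It remains to show that $\mu((0,2\phi+1))=0$ forces $H\equiv0$, since the argument for $\nu$ is symmetric. In this case (2.2) and dominated convergence show that $H(z)/z$ has a real limit as $z\to0$ in the closed upper half-plane.

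Apply Cauchy's theorem to $H(z)/z^2$ on the upper half-plane with the half-disc over $[\iota\varepsilon,\varepsilon]$ removed. As $\varepsilon\to0$, the integral over the small arc has a purely imaginary limit. Hence
$$0=\lim_{\varepsilon\to0}\int_\varepsilon^1\frac{H(y)+\operatorname{Re}H(\iota y)}{y^2}\,dy+\int_0^1\operatorname{Re}H(1/y)\,dy\ \ge\int_0^1H(y)\left[\frac{1-(1-y)^{2\phi}}{y^2}-y^{2\phi}\right]dy .$$
The bracket is at least $1/y-y>0$, and $H\ge0$. So $H\equiv0$. ∎

## 3. The general case

For $\phi<1/2$ the condition $w_0+w_1\le1$ fails, so we work with the blocks $P_\Delta$ directly. In this section $\phi>0$ is arbitrary and
$$p=\phi+1/2.$$

That Polyakov blocks are sums of exchange diagrams in the hyperbolic plane is known [14, 16], as is the Casimir equation (3.8) for such diagrams (see [21]). We derive the analytic properties that we need. The new point is that, after symmetrization, the sum of the three diagrams has a positive integrand.

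### 3.1. Exchange integrals

Let $\mathbb H$ be the upper half-plane with hyperbolic distance $d$, area $dA$ and Laplacian $\nabla^2$. We identify kernels on $\mathbb H$ with integral operators and use two classical facts (see [10], Chapter 1).

First, for $\operatorname{Re}\Delta>0$,
$$R(w,w')=\frac1{2\pi}\int_0^\infty(\cosh d+\sinh d\cosh t)^{-\Delta}\,dt,\qquad d=d(w,w'),$$
is a fundamental solution of $\Delta(\Delta-1)-\nabla^2$. For real $\Delta$ it is positive and decreasing in $d$, logarithmic at $d=0$, and $O(e^{-\Delta d})$ at infinity.

Second, nonnegative kernels depending only on $d$ commute. Each of them multiplies a positive eigenfunction of $\nabla^2$ by a factor that depends only on the eigenvalue.

For the geodesic $\gamma$ with endpoints $x,x'$ put
$$f_\gamma(w)=\cosh^{-2p}d(w,\gamma)=\left(\frac{|x-x'|\operatorname{Im}w}{|w-x|\,|w-x'|}\right)^{2p}, \tag{3.1}$$
and let
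$$W(\gamma,\gamma')=\iint f_\gamma(w)R(w,w')f_{\gamma'}(w')\,dA\,dA' .$$
Let $\gamma_{ij}$ join $x_i$ to $x_j$. With $z$ as in (1.2), define
$$\Pi(z)=z^{-2\phi}W(\gamma_{12},\gamma_{34})+(1-z)^{-2\phi}W(\gamma_{14},\gamma_{23})-W(\gamma_{13},\gamma_{24}). \tag{3.2}$$

We first reduce $W$ to a single integral. Around $\gamma$ use coordinates $(u,t)$, where $u$ is the hyperbolic sine of the signed distance to $\gamma$ and $t$ is arclength along $\gamma$. Then $dA=du\,dt$ and $d\ge|t-t'|$. On functions of $u$, the Laplacian is $L=\partial_u(1+u^2)\partial_u$.

Let $J=c\cosh^{-2p}d$, where $1/c=\int_{\mathbb R}\cosh^{-2p}t\,dt$. The hyperbolic Pythagorean theorem gives $f_\gamma(w)=\int_\gamma J(w,o)\,do$. Put
$$V_0=Jf_\gamma,\qquad V=RV_0.$$
These are even functions of $u$, and we write $V_0(u)=v_0(u^2)$, $V(u)=v(u^2)$. Since $J$ and $R$ commute, $W(\gamma,\gamma')=\int_{\gamma'}V$.

Parametrize $\gamma'$ by arclength $r$. If the two geodesics are at distance $\delta>0$, then $u^2=y\cosh^2r$ along $\gamma'$, where $y=\sinh^2\delta$. If they cross at angle $\theta$, then $u^2=y\sinh^2r$, where $y=\sin^2\theta$. In these two cases $W$ equals, respectively,
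$$I_-(y)=\int_y^\infty\frac{v(t)\,dt}{\sqrt{t(t-y)}},\qquad I_+(y)=\int_0^\infty\frac{v(t)\,dt}{\sqrt{t(t+y)}} .$$
For $\gamma_{12},\gamma_{34}$ we have $\cosh\delta=2/z-1$. For $\gamma_{13},\gamma_{24}$ we have $|\cos\theta|=|2z-1|$. Therefore
$$\Pi(z)=z^{-2\phi}\sigma(z)+(1-z)^{-2\phi}\sigma(1-z)-I_+\bigl(4z(1-z)\bigr),\qquad \sigma(z)=I_-\!\left(\frac{4(1-z)}{z^2}\right). \tag{3.3}$$

**Lemma 3.1.** *The function $v_0(t)$ is a positive multiple of ${}_2F_1(p,p;2p;-t)$. If $\Delta>0$ and $\Delta\notin\mathcal N$, then $v$ is real-analytic on $[0,\infty)$, and for $t>1$*
$$v(t)=a(\Delta)\,t^{-\Delta/2}\,{}_2F_1\!\left(\tfrac\Delta2,\tfrac{\Delta+1}2;\Delta+\tfrac12;-\tfrac1t\right)+t^{-p}\bigl(\alpha(1/t)+\beta(1/t)\log t\bigr). \tag{3.4}$$
*Here $a(\Delta)>0$, and $\alpha,\beta$ are real power series convergent in the unit disc.*

In particular, the integrals in (3.2) are finite for such $\Delta$.

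*Proof.* Take for $\gamma$ the imaginary axis and evaluate $Jf_\gamma$ at the point $u+i$. Up to a positive constant, the result is
$$\iint_{\eta>0}\eta^{4p-2}(\xi^2+\eta^2)^{-p}\bigl((\xi-u)^2+\eta^2+1\bigr)^{-2p}\,d\xi\,d\eta .$$
Combining the two denominators by the beta integral turns this into a multiple of
$$\int_0^1(1-\tau)^{p-1}\tau^{2p-1}\iint_{\eta>0}\frac{\eta^{4p-2}\,d\xi\,d\eta}{(\xi^2+\eta^2+m)^{3p}}\,d\tau,\qquad m=\tau\bigl(1+(1-\tau)u^2\bigr).$$
By scaling, the inner integral is a multiple of $m^{-p}$. Euler's integral now gives the formula for $v_0$. Both exponents of this hypergeometric function at infinity equal $p$, so $v_0$ has the form of the second term in (3.4).

Allow $\operatorname{Re}\Delta>0$. Since $V_0\in L^1(du)$ and $d\ge|t-t'|$, the function $V$ is bounded in $u$ and holomorphic in $\Delta$. It solves
$$\bigl(\Delta(\Delta-1)-L\bigr)V=V_0, \tag{3.5}$$
so it is real-analytic in $u$. We have
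$$\bigl(\Delta(\Delta-1)-L\bigr)u^{-s}=(\Delta-s)(\Delta+s-1)u^{-s}-s(s+1)u^{-s-2}.$$
This identity and its derivative in $s$, at $s=2p+2n$, determine recursively a particular solution $Y$ of (3.5) having the form of the second term in (3.4). The factors $(\Delta-s)(\Delta+s-1)$ do not vanish for $\Delta\notin\mathcal N$. Their ratio to $s(s+1)$ tends to $-1$, locally uniformly in $\Delta$. So $Y$ converges for $u>1$ and is holomorphic in $\Delta\notin\mathcal N$. The same identity shows that the function $q$ multiplying $a(\Delta)$ in (3.4) solves the homogeneous equation.

Now let $1<\Delta<2p$. The even homogeneous solution
$$e(u)={}_2F_1\!\left(\tfrac\Delta2,\tfrac{1-\Delta}2;\tfrac12;-u^2\right)$$
is positive, and $e(u)\sim e_\infty u^{\Delta-1}$ with $e_\infty=\sqrt\pi\,\Gamma(\Delta-\frac12)/\Gamma(\frac\Delta2)^2$. As $V$ is bounded, $V=a(\Delta)q+Y$ for $u>1$. Green's identity gives
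$$\int_{\mathbb R}eV_0\,du=2\lim_{u\to\infty}(1+u^2)(e'V-eV')=2(2\Delta-1)e_\infty\,a(\Delta).$$

On the other hand, $Je=\widehat Je$ for a constant $\widehat J$. Computing this constant on the eigenfunction $(\operatorname{Im}w)^\Delta$, by two beta integrals, gives
$$\widehat J=C_p\,\Gamma\!\left(p-\tfrac\Delta2\right)\Gamma\!\left(p+\tfrac{\Delta-1}2\right),\qquad C_p>0 .$$
By the symmetry of $J$, we have $\int eV_0\,du=\widehat J\int ef_\gamma\,du$. The last integral is the value of $Je$ at a point of $\gamma$, which is $\widehat J$. Thus
$$a(\Delta)=\frac{\widehat J^{\,2}\,\Gamma(\Delta/2)^2}{4\sqrt\pi\,\Gamma(\Delta+1/2)} .$$
The identity $V=a(\Delta)q+Y$ continues analytically to $\{\operatorname{Re}\Delta>0\}\setminus\mathcal N$. The displayed expression is positive at every real point of this set. ∎

### 3.2. An inequality of Ptolemy type

For $w,w'\in\mathbb H$ let $r_i=|w'-x_i|/|w-x_i|$, and define $A_1,A_2,A_3$ by
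$$e^{2A_1}=\frac{r_1r_2}{r_3r_4},\qquad e^{2A_2}=\frac{r_1r_4}{r_2r_3},\qquad e^{2A_3}=\frac{r_1r_3}{r_2r_4}.$$

**Lemma 3.2.** *If $w\ne w'$, then*
$$z\cosh A_1+(1-z)\cosh A_2>\cosh A_3 .$$

For $w=w'$ there is equality, and it is Ptolemy's relation.

*Proof.* Laplace expansion along the first two columns gives
$$\det\bigl[\,1,\ x_i,\ r_i,\ r_ix_i\,\bigr]_{i=1}^4=2x_{13}x_{24}\sqrt{r_1r_2r_3r_4}\,\bigl(z\cosh A_1+(1-z)\cosh A_2-\cosh A_3\bigr).$$
Suppose that the determinant vanishes. Then there are real affine functions $\ell,\ell'$, not both zero, such that
$$F(x)=\ell(x)|w-x|+\ell'(x)|w'-x|$$
vanishes at $x_1,\dots,x_4$. Every zero of $F$ is a zero, of at least the same order, of the polynomial
$$\ell(x)^2|w-x|^2-\ell'(x)^2|w'-x|^2 .$$
This polynomial is nonzero, because $|w-x|^2$ and $|w'-x|^2$ are distinct monic irreducible real quadratics. So it has degree four, with simple zeros $x_1,\dots,x_4$. Hence $F$ changes sign exactly four times.

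The degree also shows that the slopes of $\ell$ and $\ell'$ have different squares. Thus $F(x)\sim cx|x|$ as $x\to\pm\infty$, with $c\neq0$, and the number of sign changes is odd. This is a contradiction.

The set of configurations with $x_1<\dots<x_4$ and $w\ne w'$ is connected, so the determinant has constant sign. For $w=i$, $w'=2i$ and $(x_i)=(-2,-1,1,2)$ we have $A_1=A_3=0$ and $A_2\ne0$. The sign is therefore positive. ∎

**Proposition 3.3.** *Let $\Delta\notin\mathcal N$. Then $\Pi>0$ on $(0,1)$, and $\Pi(z)\ge cz\log(1/z)$ for some $c>0$ and all small $z>0$.*

*Proof.* Insert (3.1) in (3.2) and symmetrize in $w,w'$. With
$$M=\operatorname{Im}w\,\operatorname{Im}w'\prod_{i=1}^4\bigl(|w-x_i|\,|w'-x_i|\bigr)^{-1/2},$$
we obtain
$$\Pi(z)=(x_{13}x_{24})^{2p}\iint R\,M^{2p}\,\bigl[z\cosh2pA_1+(1-z)\cosh2pA_2-\cosh2pA_3\bigr]\,dA\,dA' . \tag{3.6}$$
Define $\Psi$ on $[1,\infty)$ by $\Psi(\cosh A)=\cosh2pA$. Since $2p>1$, we have $\Psi'>0$ and $\Psi''>0$. By Lemma 3.2, for $w\ne w'$ the bracket in (3.6) exceeds
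$$z\Psi(\cosh A_1)+(1-z)\Psi(\cosh A_2)-\Psi\bigl(z\cosh A_1+(1-z)\cosh A_2\bigr)\ge0. \tag{3.7}$$
This proves positivity.

For the second claim we may let $z\to1$ instead, as $\Pi=\Pi^*$. Take $(x_i)=(-1,-\varepsilon,\varepsilon,1)$, so that $1-z=4\varepsilon/(1+\varepsilon)^2$. Fix a closed disc $Q\subset\mathbb H\cap\{1<|w|<2\}$. Restrict (3.6) to the disjoint sets
$$\lambda Q\times4\lambda Q,\qquad \lambda=2^{-j}\in[\varepsilon^{2/3},\varepsilon^{1/3}].$$
They have equal measure, and their number is of order $\log(1/\varepsilon)$.

Uniformly on these sets, as $\varepsilon\to0$, the ratios $r_1,r_4$ tend to $1$, while $r_2,r_3$ approach $|w'|/|w|\in(2,8)$. Thus $A_1\to0$, and $|A_2|$ stays between positive constants. Also $R$ and $M$ stay bounded below. Since $\Psi''>0$, the expression (3.7) is at least a constant times $1-z$ on these sets, and the claim follows. ∎

### 3.3. Identification with the Polyakov block

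**Proposition 3.4.** *Let $\Delta\notin\mathcal N$. There is $C>0$ such that $\Pi/C$ is a fermionic Polyakov block.*

*Proof.* We continue the terms of (3.3) to $\Omega$ and then examine them near $z=0$.

*The crossing term.* The integral $I_+(y)$ is holomorphic off $(-\infty,0]$ and continuous up to each side of $(-\infty,0)$. It is bounded for $|y|\ge1$ and is $O(\log(1/|y|))$ near $0$. These facts follow from $|t+y|\ge\bigl|t-|y|\bigr|$ and the power decay of $v$. For $\eta>0$,
$$I_+(-\eta\pm i0)=I_-(\eta)\mp i\int_0^1\frac{v(\eta\tau)\,d\tau}{\sqrt{\tau(1-\tau)}} .$$
Put $b_1(y)=-\pi^{-1}\int_0^1v(-y\tau)\bigl(\tau(1-\tau)\bigr)^{-1/2}d\tau$. Then $b_0=I_+-b_1\log y$ has no jump near $0$, so its singularity there is removable. Thus $b_0,b_1$ are real-analytic at $0$, and for small $y$
$$I_\pm(y)=b_0(\pm y)+b_1(\pm y)\log y .$$

*Continuation of $\sigma$.* Put $c=2/z-1$ and $U(c,r)=V(\sqrt{c^2-1}\cosh r)$, so that $\sigma=\int_{\mathbb R}U\,dr$. The chain rule gives
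$$\partial_c(c^2-1)\partial_cU-(c^2-1)^{-1}\partial_r^2U=(LV)\bigl(\sqrt{c^2-1}\cosh r\bigr).$$
Integrate in $r$, which (3.4) justifies, and use (3.5). Since $f_{\gamma_{12}}f_{\gamma_{34}}=z^{2p}f_{\gamma_{13}}f_{\gamma_{24}}$, we get
$$\bigl(\Delta(\Delta-1)-\partial_c(c^2-1)\partial_c\bigr)\sigma=\int f_{\gamma_{12}}f_{\gamma_{34}}\,dA=z^{2p}I_0\bigl(4z(1-z)\bigr), \tag{3.8}$$
where $I_0$ is $I_+$ with $v_0$ in place of $v$. Barnes' integral for $v_0$ and a beta integral give
$$I_0(y)=\mathrm{const}\int_{\operatorname{Re}s=1/4}\frac{\Gamma(s)^2\,\Gamma(\frac12-s)\,\Gamma(p-s)^2}{\Gamma(2p-s)}\,y^{-s}\,ds .$$
The gamma quotient decays like $e^{-2\pi|\operatorname{Im}s|}$, up to a power. So $I_0$ is holomorphic and $O(|y|^{-1/4})$ for $|\arg y|\le3\pi/2$. By the linear equation (3.8), $\sigma$ continues to $\Omega$ and across the interior of both cuts.

The point $z=\infty$ corresponds to $c=-1$. There the right side of (3.8) is $O(|c+1|^{-2p})$. The homogeneous equation has one bounded and one logarithmic solution, with Wronskian proportional to $(c^2-1)^{-1}$. Variation of constants gives $\sigma=O(|z|^{2p-1}\log|z|)$. Hence $\Pi\in\mathcal C$, and $\Pi=O(\log|z|)$ at infinity.

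*Behaviour at $0$.* Insert (3.4) in $\sigma=\int v(y\cosh^2r)\,dr$, where $y=4(1-z)/z^2$. Integrate termwise with
$$\int_{\mathbb R}\cosh^{-2s}r\,dr=\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(s+1/2)},$$
and use (A.2). For small $z$ this gives
$$z^{-2\phi}\sigma(z)=Cg_\Delta(z)+N(z),\qquad C=\frac{\sqrt\pi\,\Gamma(\Delta/2)}{2^\Delta\,\Gamma((\Delta+1)/2)}\,a(\Delta)>0,$$
where, for some real convergent series $\tilde\alpha,\tilde\beta$,
$$N(z)=z(1-z)^{-p}\bigl(\tilde\alpha(1/y)+\tilde\beta(1/y)\log y\bigr).$$
The map $\iota$ preserves $y$ and multiplies $z(1-z)^{-p}$ by $-(1-z)^{2\phi}$. So $\mathcal DN=0$ near $0$. Also $N(z)\to0$ as $z\to0$.

Let $T$ be the sum of the last two terms of (3.3). Put $X(z)=4z(1-z)$ and $b(y)=b_0(y)+b_1(y)\log|y|$. Since $X(\iota z)=-4z/(1-z)^2$, for small real $z\ne0$ we have
$$\operatorname{Re}T(z)=(1-z)^{-2\phi}\,b\bigl(X(\iota z)\bigr)-b\bigl(X(z)\bigr).$$
As $\iota$ is an involution and $1-\iota z=(1-z)^{-1}$, it follows that $\mathcal DT=0$ near $0$. The local forms of $I_\pm$ also show that $T(z)\to0$ as $z\to0$ in $\Omega$.

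Thus $\Pi-Cg_\Delta$ tends to $0$ at the origin, and $\mathcal D(\Pi-Cg_\Delta)$ vanishes near $0$. The latter function is real-analytic on $(0,1)$, because $\sigma$ continues across the cuts and $\operatorname{Re}I_+(-\eta+i0)=I_-(\eta)$. Hence it vanishes identically. ∎

### 3.4. Proofs of Theorems 1.1 and 1.2

To sum the blocks we use an integral equation, a counterpart of the equation for the functional kernels in [18]. Let $\mathcal U$ consist of the functions $F\in\mathcal C$ with $F=F^*$ that tend to $0$ at the origin and are $O(|z|^{1/4})$ at infinity. For $0<y<1$ put
$$\kappa(y,s)=\frac2\pi\left(\frac t{t^2+s^2}+\frac t{1+t^2s^2}\right),\qquad t=\sqrt{\frac y{1-y}},$$
and for a function $h$ on $(0,1)$ put
$$\|h\|=\sup_{0<y\le1/4}\frac{|h(y)|}{y}+\int_{1/4}^1|h(y)|\,dy.$$

**Lemma 3.5.** *Each $F\in\mathcal U$ satisfies, with $h=\mathcal DF$,*
$$F(y)=\int_0^1\kappa(y,s)\bigl[h(s^2)-(1-s^2)^{2\phi}F(s^2)\bigr]\,ds,\qquad 0<y<1. \tag{3.9}$$
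*If $F\in C[0,1]$ vanishes at both ends and satisfies (3.9) for some $h$, then*
$$\max|F|\le\frac{13\,\|h\|}{\min(1,2\phi)}.$$

*Proof.* The map $z\mapsto\sqrt{z/(1-z)}$ takes $\Omega$ onto the right half-plane, and takes $\iota(s^2)$ to $is$. In this variable $F$ is bounded, apart from singularities of order $1/4$ at $\pm i$. So it is the Poisson integral of its boundary values. Taking real parts and using $F=F^*$ gives (3.9).

Now let $m=\max|F|$ be attained at $y\in(0,1)$. We have $\int_0^1\kappa\,ds=1$ and $1-(1-s^2)^{2\phi}\ge\min(1,2\phi)s^2$. So (3.9) yields
$$m\min(1,2\phi)\int_0^1\kappa\,s^2\,ds\le\int_0^1\kappa\,|h(s^2)|\,ds .$$
The part of the right side with $s\le1/2$ is at most $\|h\|\int_0^1\kappa s^2ds$. The rest is at most $4\kappa(y,1)\|h\|$. Finally, $\kappa(y,1)\le3\int_0^1\kappa s^2ds$, since $\kappa$ decreases in $s$. ∎

*Proof of Theorem 1.2.* Two blocks of the same dimension differ by some $F\in\mathcal U$ with $\mathcal DF=0$, so they coincide by Lemma 3.5. For $\Delta\in\mathcal N$, the zero function satisfies (1.6) by (1.4). For other $\Delta$, apply Propositions 3.3 and 3.4.

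It remains to prove (1.7). Let $\bar\mu=\delta_0+\mu$. Fix an integer $N\ge4\phi+4$ and set
$$\chi(z)=\left(1-\Bigl(\frac{\sqrt z}{\sqrt z+\sqrt{1-z}}\Bigr)^N\right)^N .$$
This function belongs to $\mathcal C$ and is bounded. It is $1+O(|z|^{N/2})$ near $0$ and $O(|1-z|^{N/2})$ near $1$. Put
$$S_\Delta=\begin{cases}\chi g_\Delta+(\chi g_\Delta)^*,&0\le\Delta<2p,\\ 0,&\Delta\ge2p,\end{cases}\qquad h_\Delta=\mathcal D(g_\Delta-S_\Delta).$$
By (1.6) and (A.3), $P_\Delta-S_\Delta\in\mathcal U$ and $\mathcal D(P_\Delta-S_\Delta)=h_\Delta$.

We claim that $\int\|h_\Delta\|\,\bar\mu(d\Delta)<\infty$. For $\Delta<2p$, estimate (A.3) shows, uniformly in $\Delta$, that $g_\Delta-S_\Delta=O(|z|)$ near $0$ and $h_\Delta(y)=O((1-y)^{-1/4})$ near $1$. The measure $\bar\mu$ is finite on bounded sets.

For $\Delta\ge2p$ we have $|h_\Delta(y)|\le2(1-y)^{2\phi}g_\Delta(y)$, and $g_\Delta(y)/y$ is increasing. The claim follows, because $G(1/4)<\infty$ and $(1-y)^{2\phi}G(y)$ is bounded on $[1/4,1)$.

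By Lemma 3.5, the integral $\int(P_\Delta-S_\Delta)\,\bar\mu(d\Delta)$ therefore converges absolutely and uniformly on $[0,1]$. It solves (3.9) with $h=\int h_\Delta\,\bar\mu(d\Delta)$. By Lemma A.1 and the estimates just made, the function
$$G-\int S_\Delta\,\bar\mu(d\Delta)=\int(g_\Delta-S_\Delta)\,\bar\mu(d\Delta)$$
belongs to $\mathcal U$ and solves the same equation. The two solutions coincide by Lemma 3.5, and this is (1.7). ∎

*Proof of Theorem 1.1 for $\mu=\nu$.* If $\mu$ is carried by $\mathcal N$, then $G=G_F$ by (1.7), and $\mu=\mu_F$. Otherwise Theorem 1.2 gives $G>G_F$, and Fatou's lemma gives $(G(z)-G_F(z))/z\to\infty$ as $z\downarrow0$. If $\mu((0,2\phi+1))$ were zero, this ratio would be bounded by (1.1). ∎

## 4. Two examples worked out

### 4.1. Free solutions

For $a>0$ let $b_m(a)=(a)_m^2/\bigl(m!\,(2a+m-1)_m\bigr)$. The following expansions are standard (see [9]):
$$\Bigl(\frac z{1-z}\Bigr)^a=\sum_{m\ge0}b_m(a)k_{a+m}(z),\qquad z^a=\sum_{m\ge0}(-1)^mb_m(a)k_{a+m}(z).$$
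They give
$$\mu_F=2\sum_{m\text{ odd}}b_m(2\phi)\,\delta_{2\phi+m},$$
so both bounds in Theorem 1.1 are attained.

They also show that $G_F(z)+z^{a-2\phi}(1-z)^{-a}$ is a solution for $0<a<2\phi$. Its two spectra start at $a$ and at $2\phi-a$, so solutions with $\mu\ne\nu$ exist for every $\phi$.

### 4.2. The lattice $E_8$

Hartman, Mazáč and Rastelli [7] related the value $\phi=1/2$ to Viazovska's solution [20] of the sphere packing problem in $\mathbb R^8$. At this value Proposition 2.1 yields the periodic case of the universal optimality of $E_8$. That theorem is due to Cohn, Kumar, Miller, Radchenko and Viazovska [3], whose proof uses interpolation formulas and computer-verified inequalities.

Let $\bigcup_{j=1}^N(\Lambda+v_j)\subset\mathbb R^8$ be a periodic configuration of density one, and put
$$\Theta(\tau)=\frac1N\sum_{j,k}\sum_{x\in\Lambda}e^{\pi i\tau|x+v_j-v_k|^2}.$$
For $E_8$ this is the Eisenstein series $E_4$.

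**Corollary 4.1** ([3]). *For all $t>0$ we have $\Theta(it)\ge E_4(it)$.*

*Proof.* As in [2], Poisson summation gives $\Theta(\tau)=(i/\tau)^4\,\widehat\Theta(-1/\tau)$, where
$$\widehat\Theta(\tau)=\sum_{\xi\in\Lambda^*}\Bigl|\frac1N\sum_je^{2\pi i\xi\cdot v_j}\Bigr|^2e^{\pi i\tau|\xi|^2}.$$
Both series have nonnegative coefficients and constant term $1$.

The modular function $\lambda=\theta_2^4/\theta_3^4$ maps the ideal quadrilateral with vertices $-1,0,1,i\infty$ onto $\Omega$. It satisfies $\lambda(\tau+1)=\iota\lambda(\tau)$ and $\lambda(-1/\tau)=1-\lambda(\tau)$. The form $f=\theta_2^4\theta_4^4$ has no zeros, is positive on the imaginary axis, and satisfies
$$f(\tau+1)=-\frac{f(\tau)}{1-\lambda(\tau)},\qquad f(\tau)=(i/\tau)^4f(-1/\tau).$$
Define $H\in\mathcal C$ by $H(\lambda(\tau))=(\Theta(\tau)-E_4(\tau))/f(\tau)$. Replacing $\Theta$ by $\widehat\Theta$ replaces $H$ by $H^*$.

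Since $\operatorname{Re}\Theta(it+1)\le\Theta(it)$ and $E_4$ has period one,
$$\operatorname{Re}H(\iota y)\ge-(1-y)H(y).$$
As $\tau\to i\infty$, both $f$ and $\lambda$ are asymptotic to $16e^{\pi i\tau}$, while $E_4-1=O(|\lambda|^2)$. So $H=O(|z|^{-a})$ near $0$ for some $a<1$, and $\liminf_{y\downarrow0}H(y)\ge0$. All of this holds for $H^*$ as well.

Near the cusps $\pm1$ of the quadrilateral,
$$|\Theta(\tau)|\le\Theta(i\operatorname{Im}\tau)=O\bigl((\operatorname{Im}\tau)^{-4}\bigr),$$
and likewise for $E_4$. There $|f|$ is of exact order $(\operatorname{Im}\tau)^{-4}$, so $H$ is bounded near $\infty$. Proposition 2.1 applies with $w_0=1-y$ and $w_1=y$. ∎

## 5. Closing observations

### 5.1. Light operators improve the bound

For $\phi\ge1/2$, the proof in Section 2 gives more than Theorem 1.1 states:
$$G(z)\ge G_F(z)+\psi_\mu(z)+\psi_\nu(1-z).$$
Thus any information about dimensions below $2\phi-1/2$ raises the lower bound by an elementary expression.

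### 5.2. The remaining case

We have not decided whether Theorem 1.1 holds when $\phi<1/2$ and $\mu\neq\nu$. To follow Section 3 in that case, one would have to bound the crossing-antisymmetric blocks of [12] in absolute value by $P_\Delta$. Lemma 3.2 does not give such a comparison.

## Appendix: Supplement on conformal blocks

Let $v=\sqrt{1-z}$ and $\rho=(1-v)/(1+v)$. Two quadratic transformations ([5], Section 2.11) give
$$k_\Delta(z)=(4\rho)^\Delta\,{}_2F_1\!\left(\tfrac12,\Delta;\Delta+\tfrac12;\rho^2\right) \tag{A.1}$$
and, for small $z$,
$$k_\Delta(z)=z^\Delta(1-z)^{-\Delta/2}\,{}_2F_1\!\left(\tfrac\Delta2,\tfrac\Delta2;\Delta+\tfrac12;\tfrac{z^2}{4(z-1)}\right). \tag{A.2}$$

By Euler's integral, the hypergeometric factor in (A.1) is an average of $(1-t\rho^2)^{-1/2}$ over $t\in(0,1)$. Since $|1-t\rho^2|\ge|1-\rho^2|/2$, we get
$$|k_\Delta(z)|\le C\bigl(|1-z|^{1/4}+|1-z|^{-1/4}\bigr), \tag{A.3}$$
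uniformly for $\Delta$ in a bounded set.

The next lemma adapts the convergence argument of [17].

**Lemma A.1.** *For any solution, $G$ extends to a function in $\mathcal C$ that is bounded outside any neighbourhoods of $0$ and $1$. The first expansion in (1.1) converges absolutely on $\Omega$ and on the cut $(-\infty,0)$. The second converges absolutely on $\Omega$ and on the cut $(1,\infty)$.*

*Proof.* For nonzero $z\notin[1,\infty)$ choose $z'\in(0,1)$ with $\rho(z')=|\rho(z)|$. The series in (A.1) has positive coefficients, so $|k_\Delta(z)|\le k_\Delta(z')$. This gives locally uniform convergence of the first expansion, and the second is symmetric. They agree on $\Omega$ by analytic continuation, so $G\in\mathcal C$.

If $\operatorname{Re}z\le1/2$, then $|\arg v|<\pi/4$ and $|v|^2\ge1/2$. Hence
$$\sqrt{1-z'}=\frac{1-|\rho|}{1+|\rho|}\ge\frac{\operatorname{Re}v}{|1+v|^2}\ge\frac c{|v|}.$$
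The two expansions show that $z'^{2\phi}G(z')\le C(1-z')^{-2\phi}$ on $(0,1)$. Therefore $|G(z)|\le C|(1-z)/z|^{2\phi}$ for $\operatorname{Re}z\le1/2$. The other half-plane is symmetric. ∎
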